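\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{blank}[thm]{}
\newtheorem{example}[thm]{Example}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\V}{\mathcal V}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\tW}{\tilde W}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\rk}{rk}

\title{Log-concavity of Springer representations for classical types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $N$ be any nilpotent element of a symplectic or orthogonal Lie algebra, and let $q$ be a prime power or $1$. We show that each isotypic part of the Green function of $N$, evaluated at $q$, is proportional to the homology class of an irreducible subvariety of a product of two Grassmannians. Consequently these values are log-concave both in the Weyl group character and in the Jordan type, and their parabolic invariants are the coefficients of Lorentzian polynomials.
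\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $G$ be a symplectic or special orthogonal group with Weyl group $W$. For a nilpotent element $N$ of its Lie algebra, let $\B_N$ be the Springer fiber and $A_N$ the component group of the centralizer. The group $W\times A_N$ acts on the cohomology of $\B_N$. For an irreducible character $\phi$ of $A_N$, put
\[Q_{N,\phi}(q)=\sum_i q^i\,\mathrm{Hom}_{A_N}(\phi,H^{2i}(\B_N)),\]
a character of $W$ with coefficients in $\mathbb Z[q]$. For odd prime powers $q$, these are the Fourier transforms over $A_N$ of the Green functions of $G(\mathbb F_q)$. The dimension of $Q_{N,\phi}(1)$ is the $\phi$-part of the Euler characteristic of $\B_N$.

There are several ways to compute $Q_{N,\phi}$. The Lusztig--Shoji algorithm \cite{Sh83,Lu86} determines it. Kim gave recursions for its restriction to a maximal parabolic subgroup \cite{K1,K3} and a formula at $q=1$ \cite{K2}. Shoji \cite{Sh01} and Waldspurger \cite{Wa} related it to Hall--Littlewood functions. These methods say little about how the answer varies with $N$ or with the character of $W$. Okounkov \cite{Ok} suggested that multiplicities in representation theory tend to vary log-concavely, and \cite{HMMS} confirmed this along roots for Kostka numbers.

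In this paper we prove such log-concavity for all nilpotent orbits of types $B$, $C$ and $D$. The reason is geometric. Although $\B_N$ is usually reducible, $Q_{N,\phi}(q)$ is, up to a positive factor, the class of a single \emph{irreducible} variety, so the Hodge index theorem applies to it. This variety parametrizes quotients of a module with a Frobenius-semilinear operator, and $q$ enters as the degree of Frobenius. It is a tower of projective bundles, except that each pair of Jordan blocks of bad parity requires a further construction.

The operators we use are those of Jing \cite{Ji}, in the quiver version of Orr and Shimozono \cite{OS}. Proposition \ref{formula} is a graded form, for all orbits, of the raising operator formula which Waldspurger derived from Shoji's work for orbits of good parity. Hall--Littlewood functions appear as Gysin images in \cite{Pr}, and Frobenius twists of tautological bundles are used to compute cycle classes in \cite{EG}. Passing from volume polynomials to log-concave multiplicities is the method of \cite{BH,HMMS}.

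Our inequalities concern one $\phi$ at a time, and values rather than coefficients in $q$. They do not decide whether the Betti numbers of $\B_N$ are always unimodal (cf.\ \cite{FMM,PT}). On that question we obtain only the partial results of Section \ref{betti} and Appendix \ref{alltypes}.

\section{Notations and Preliminaries}
\begin{blank}
The group $G$ is $SO_{2n+1}$, $Sp_{2n}$ or $SO_{2n}$ in odd or zero characteristic. Springer representations are normalized so that $H^0(\B_N)$ is trivial. Let $\tW$ be the group of signed permutations of $n$ letters. It equals $W$ in types $B$ and $C$, and contains $W$ with index $2$ in type $D$.
\end{blank}

\begin{blank}
We call $+$ and $-$ \emph{colors}, and write $\bar c$ for the color opposite to $c$. We use plethystic notation in two alphabets $X_+,X_-$, with $\Omega[X]=\sum_k h_k[X]$. The irreducible character of $\tW$ indexed by $\mu=(\mu^+,\mu^-)$ is identified with
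\[s_\mu=s_{\mu^+}[X_+]\,s_{\mu^-}[X_-].\]
The trivial character is $s_n[X_+]$, and the reflection character is $s_{n-1}[X_+]s_1[X_-]$. Induction is multiplication, and $\br{\ ,\ }$ is the Hall inner product. Multiplying a class function by $\det(1-tw)$ is the substitution $\theta:X_c\mapsto X_c-tX_{\bar c}$; see \cite[I, Appendix B]{Ma}.
\end{blank}

\begin{blank}
Fix $m>n$. Let $(\ell_+,\ell_-,\sigma_-)$ be $(m+1,m,0)$, $(m+1,m,1)$, $(m,m,0)$ in types $B$, $C$, $D$ respectively. Put $\sigma_+=0$ and $\ell=\ell_++\ell_-$. The \emph{symbol} $\Lambda$ of $\mu$ consists of the entries
\[\mu^c_i+2(\ell_c-i)+\sigma_c\qquad(1\le i\le \ell_c),\]
each marked with its color $c$. Entries of the same color differ by at least $2$.

Sort the entries as $\Lambda_1\ge\dots\ge\Lambda_\ell$. Each position $u$ has a color and a \emph{part} $\gamma_u$, namely the corresponding $\mu^c_i$. Two equal entries form a \emph{tie}; no entry differs from them by $1$. A \emph{step} is a tie or a position outside the ties. A position is \emph{isolated} if its entry differs from all the others by at least $2$.
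\end{blank}

\begin{blank}\label{dict}
By \cite[\S\S12--13]{Lu84}, $s_\mu|_W$ is the Springer representation of a pair $(N,\phi)$. The Jordan type $\lambda$ of $N$ is determined as follows. We have $\Lambda_u=\lambda_u/2+\ell-u$ in type $C$ and $\Lambda_u=(\lambda_u-1)/2+\ell-u$ in types $B$ and $D$, except that the non-integral values come in consecutive pairs and each pair is replaced by its mean. The parts giving non-integral values are said to have \emph{bad parity}.

Thus ties correspond to pairs of parts of bad parity, and isolated positions to parts of good parity and multiplicity one. The colors determine $\phi$. Moreover
\[d(\Lambda):=\dim\B_N=\sum_u(u-1)\Lambda_u-\text{const}.\]
Put $K_\Lambda(t)=t^{d(\Lambda)}Q_{N,\phi}(t^{-1})$. In type $D$ with $\mu^+=\mu^-$, the character $s_\mu|_W$ is a sum of two Springer representations, and $K_\Lambda$ denotes the corresponding sum.
\end{blank}

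\begin{blank}\label{char}
Let $U_\Lambda$ be the $\mathbb Q(t)$-span of the irreducible characters of $W$ whose Springer fibers have dimension less than $d(\Lambda)$. Consider the form
\[\br{f,g}_t=|W|^{-1}\sum_{w\in W} f(w)g(w)\det(1-tw).\]
By \cite{BM} we have $K_\Lambda\in s_\mu|_W+U_\Lambda$. The characters $Q_{N,\phi}(t^{-1})$ attached to different orbits are orthogonal for this form \cite[24.8]{Lu86}. Hence $K_\Lambda$ is orthogonal to $U_\Lambda$. The form is nondegenerate on $U_\Lambda$, as one sees at $t=0$, so these two properties characterize $K_\Lambda$.

We write $Q_\Lambda(q)=q^{d(\Lambda)}K_\Lambda(q^{-1})$. In type $D$ we regard $K_\Lambda$ and $Q_\Lambda$ as characters of $\tW$, using the extension given by Proposition \ref{formula}.
\end{blank}

\section{Main theorem (weak form)}
Below, $e_i$ denotes one box in a row $i$ of a bipartition. The row may have either color.

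\begin{thm}\label{weak}
Let $q$ be a prime power or $1$, and let $\Lambda$ be any symbol.
\begin{enumerate}
\item[(i)] Let $i\ne j$ be rows such that $\nu$ and $\nu\pm(e_i-e_j)$ are bipartitions of $n$. Then
\[\br{Q_\Lambda(q),s_\nu}^2\ge\br{Q_\Lambda(q),s_{\nu+e_i-e_j}}\,\br{Q_\Lambda(q),s_{\nu-e_i+e_j}}.\]
\item[(ii)] Let $u\neq v$, and let $\Lambda^\pm$ be obtained by adding $\pm1$ to $\Lambda_u$ and $\mp1$ to $\Lambda_v$, keeping the colors. Suppose that $\Lambda^\pm$ are symbols and that $u,v$ are isolated in each of $\Lambda^+,\Lambda,\Lambda^-$. Then
\[\br{Q_\Lambda(q),f}^2\ge\br{Q_{\Lambda^+}(q),f}\,\br{Q_{\Lambda^-}(q),f}\]
whenever $f$ is an irreducible character or the regular character of $\tW$.
\item[(iii)] For a composition $\kappa=(\kappa_0,\dots,\kappa_r)$ of $n$, with zero parts allowed, put
\[c_\kappa=\Big\langle Q_\Lambda(q),\ h_{\kappa_0}[X_+]\prod_{i=1}^rh_{\kappa_i}[X_++X_-]\Big\rangle.\]
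Then $\sum_\kappa c_\kappa w^\kappa/\kappa!$ is a Lorentzian polynomial in $w_0,\dots,w_r$.
\end{enumerate}
\end{thm}

Part (ii) compares the Jordan type $\lambda$ with the two types obtained by moving two boxes between rows $u$ and $v$. With $q=1$ and $f$ regular, it says that the isotypic Euler characteristics are log-concave in the Jordan type. In types $B$ and $C$, the number $c_\kappa$ is the $\phi$-part of the Poincar\'e polynomial, at $q$, of the variety of $N$-stable isotropic flags with jumps $\kappa_1,\dots,\kappa_r$ \cite{BM}.

All three statements will be deduced from Theorem \ref{main}.

\section{An operator formula}
Define operators $H^c_a$ and $T_{a,b}$ by
\begin{gather*}
\sum_{a\in\mathbb Z} z^aH^c_af=\Omega[zX_c]\,f\big|_{X_c\mapsto X_c-1/z,\ X_{\bar c}\mapsto X_{\bar c}+t/z},\\
T_{a,b}=H^+_aH^-_b+t\,H^-_{b+1}H^+_{a-1}.
\end{gather*}
To a single position of color $c$ and part $\gamma$ we attach $H^c_\gamma$. To a tie whose parts of colors $+,-$ are $a,b$ we attach $T_{a,b}$. Let $F_\Lambda$ be the result of applying these operators to $1$, starting from the smallest entry.

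\begin{prop}\label{formula}
We have $F_\Lambda|_W=K_\Lambda$.
\end{prop}
\begin{proof}
Order symbols by dominance of their sorted entries. The function $d$ is strictly decreasing for this order. By \ref{char} and Frobenius reciprocity, it is enough to prove the following.
\begin{enumerate}
\item[(a)] $F_\Lambda-s_\mu$ involves only symbols strictly dominating $\Lambda$.
\item[(b)] $\theta F_\Lambda$ involves only symbols weakly dominated by $\Lambda$.
\end{enumerate}

For (a), composing the generating series shows that $F_\Lambda$ is the coefficient of $z^\gamma$ in the product of the series $\Omega[z_uX_c]$, where $c$ is the color of $u$, with one factor for each pair $u<v$. This factor is
\[1-\frac{z_v}{z_u},\qquad \sum_{k\ge0}\Big(t\frac{z_v}{z_u}\Big)^k,\qquad \sum_{k\in\mathbb Z}t^{|k|}\Big(\frac{z_v}{z_u}\Big)^k\]
for equal colors, for opposite colors with distinct entries, and for a tie, respectively.

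So $F_\Lambda$ is a sum of powers of $t$ times products of two Jacobi--Trudi determinants, indexed by sequences $\gamma+\rho$. In each term we may order the two members of every tie so that $\rho$ is a sum of positive roots. Only the term $s_\mu$ has $\rho=0$. Straightening a nonzero determinant does not decrease the partial sums of its index. Hence the $p$ largest entries of the resulting symbol have sum at least $\sum_{u\le p}(\Lambda_u+\rho_u)$. This proves (a).

For (b), the operator $J^c_a=\theta H^c_a\theta^{-1}$ has generating series
\[g\mapsto\Omega[z(X_c-tX_{\bar c})]\,g|_{X_c\mapsto X_c-1/z}.\]
Take $X_c=x_1+\dots+x_M$ and $X_{\bar c}=y_1+\dots+y_{M'}$. If $a>M'-M$, there is no residue at $z=\infty$, and the residue theorem gives
\begin{equation}\label{res}
J^c_ag=\sum_i x_i^a\,\frac{\prod_j(1-ty_j/x_i)}{\prod_{j\ne i}(1-x_j/x_i)}\ g|_{X_c\mapsto X_c-x_i}.
\end{equation}

Call the maximal final sequence of steps with all parts zero the \emph{tail}, and the remaining steps the \emph{head}. The operators of the tail fix $1$. We use $\ell_c$ variables of color $c$, and apply \eqref{res} to the steps of the head from the top down. At each step, $M$ and $M'$ count the positions of the two colors which have not yet been used. We check that \eqref{res} applies.
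\begin{itemize}
\item For a single position of color $c$ and part $\gamma$, the spacing of the entries gives $2(M'-M)\le\gamma+\sigma_c-\sigma_{\bar c}-1\le\gamma$. So $\gamma>M'-M$ unless $\gamma=0$ and both inequalities are equalities. In that case the position is in the tail.
\item For a tie, let $\delta$ be the number of unused positions of color $-$ minus the number of color $+$. Then $a-b=2\delta+\sigma_-$. The four operators in $T_{a,b}$ require $a>\delta$ and $b\ge-\delta$. These hold unless $a=b=\delta=\sigma_-=0$, and then the tie is in the tail.
\end{itemize}
For a tie, the two terms combine by the identity
\[x^ay^b(1-ty/x)+t\,x^{a-1}y^{b+1}(1-tx/y)=(1-t^2)x^ay^b.\]
Therefore, up to a power of $1-t^2$, the polynomial $\theta F_\Lambda$ is a sum of terms
\[\prod_{u\in\mathrm{head}}z_u^{\gamma_u}\,
\frac{\prod_{v\text{ of opposite color},\ \Lambda_v<\Lambda_u}(1-tz_v/z_u)}{\prod_{v\text{ of the same color},\ v>u}(1-z_v/z_u)},\]
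where the $z_u$ are the variables, assigned to positions of their own color.

Choose $k$ variables of color $+$ and $l$ of color $-$, and put $p=k+l$. In a given term, let $S$ be the set of their positions. The variables in the tail may be permuted freely, so we assume that the chosen ones come first there within each color.

For $v\in S$, let $i_v$ and $j_v$ count the $u\notin S$ with $\Lambda_u>\Lambda_v$ of the same and of the opposite color. The total degree of the term in the chosen variables is at most $\sum_{v\in S}(\gamma_v+j_v-i_v)$.

If $s_\nu$ occurs in $\theta F_\Lambda$, then the sum of the first $k$ parts of $\nu^+$ and the first $l$ parts of $\nu^-$ is at most the degree of $\theta F_\Lambda$ in the chosen variables. Passing from these parts to the corresponding entries adds $\sum_{v\in S}(\Lambda_v-\gamma_v+2i_v)$. So it remains to show that
\begin{equation}\label{dom}
\sum_{v\in S}(\Lambda_v+i_v+j_v)\le\Lambda_1+\dots+\Lambda_p.
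\end{equation}

Order each tie so that a member of $S$ comes first if there is one, and replace its entries $A,A$ by $A+\frac12,A-\frac12$. The new sequence $\tilde\Lambda$ has gaps at least $1$. If $v$ is the $h$-th element of $S$, then $i_v+j_v\le v-h\le\tilde\Lambda_h-\tilde\Lambda_v$. We also have
\[\sum_{v\in S}\tilde\Lambda_v\ge\sum_{v\in S}\Lambda_v,\qquad\sum_{h\le p}\tilde\Lambda_h\le\sum_{h\le p}\Lambda_h+\tfrac12.\]
Since both sides of \eqref{dom} are integers, \eqref{dom} follows.
\end{proof}

\begin{example}
For $Sp_{12}$ and $\lambda=(6,4,2)$ there are three symbols. They give $H^+_3H^+_3\cdot1$, $H^+_3H^-_2H^+_1\cdot1$ and $H^-_4H^+_1H^+_1\cdot1$, of graded dimensions
\[5,\qquad45+44t+20t^2+6t^3+t^4,\qquad15+6t.\]
Their sum at $t=1$ is $142$, in agreement with the Euler characteristic computed in \cite{K1}.
\end{example}

\section{Springer representations as fundamental classes}
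For vector bundles $\E_+,\E_-$, we write $f[\E]$ for the result of substituting the Chern roots of $\E_c$ for $X_c$ in $f$.

\begin{thm}\label{main}
Let $q$ be a prime power or $1$.
\begin{enumerate}
\item[(a)] For every symbol $\Lambda$ there are an irreducible projective variety $Y$ of dimension $n$, globally generated bundles $\E_\pm$ on $Y$, and a constant $\epsilon>0$ such that
\[\int_Yf[\E]=\epsilon\,\br{K_\Lambda(q^{-1}),f}\]
for all $f$ of degree $n$.
\item[(b)] In the situation of Theorem \ref{weak}(ii), there are such $Y,\E_\pm,\epsilon$ with $\dim Y=n+2$, together with nef classes $\eta_1,\eta_2$, for which the integrals of $\eta_1^2f[\E]$, $\eta_1\eta_2f[\E]$, $\eta_2^2f[\E]$ are $\epsilon$ times the values at $t=q^{-1}$ of $\br{K_{\Lambda^-},f}$, $\br{K_\Lambda,f}$, $\br{K_{\Lambda^+},f}$.
\end{enumerate}
\end{thm}

The bundles in (a) map $Y$ to a product of two Grassmannians, and the class of the image is proportional to $Q_\Lambda(q)$. The rest of this section is the proof.

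\begin{blank}
Put $t=q^{-1}$, and let $\mathbf k$ be an algebraically closed field. If $q>1$, we take $\mathbf k$ of characteristic dividing $q$ and replace all varieties by their perfections, so that $x\mapsto x^t$ is an automorphism of the structure sheaf. Finitely many bundles and maps always descend to a model of finite type; see \cite[\S3]{BS}.

We write $\int_Y$ for the degree map on a model. A change of model multiplies it by a positive constant. Let $\E^{(t)}$ be the twist of $\E$ by $x\mapsto x^t$. Its Chern roots are $t$ times those of $\E$.
\end{blank}

\begin{blank}
Let $R=\mathbf k[\tau]$, with $\tau x=x^t\tau$. All $R$-modules are graded by the two colors, and $\tau$ changes the color. Let $C=\mathbf ke_+\oplus\mathbf ke_-$ be the module with $\tau e_c=e_{\bar c}$. The letter $P$ denotes a direct sum of finitely many free modules on homogeneous generators and copies of $C$.

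A \emph{family} consists of an irreducible projective variety $Y$ and a graded quotient $\E=(P\otimes\OO_Y)/L$, where $L$ is $\tau$-stable and $\E$ is a vector bundle. Here $\tau(p\otimes x)=\tau p\otimes x^t$.

A quotient of rank $\rho$ is spanned by the images of the generators under $\tau^j$ for $j<\rho$. So $\E$ is globally generated, and the quotients with given ranks form a locally closed subscheme $\Quot(P)$ of a product of two Grassmannians.

Write $P=P_0\oplus\tau P$ as graded vector spaces. Since $\tau$ is injective on $P$, the map $p+\tau p'\mapsto(p,\,p'\bmod L)$ identifies $\V=L/\tau L$ with the kernel of the surjection $(P_0\otimes\OO_Y)\oplus\E^{(t)}\to\E$. Thus $\V_c$ is a vector bundle, and
\begin{equation}\label{V}
[\V_c]=[\E_{\bar c}^{(t)}]-[\E_c]+\text{trivial},\qquad
r_c:=\rk\V_c=\dim(P_0)_c+\rk\E_{\bar c}-\rk\E_c.
\end{equation}
We can increase $r_c$ by one at any time, by adding to $P$ a free generator of color $c$ which maps to zero in $\E$.
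\end{blank}

\begin{blank}
Let $D$ be an operator of degree $k$, with adjoint $D^*$. A family $(Y',\E')$ with a map $\pi:Y'\to Y$ \emph{realizes $D$} over $(Y,\E)$ if $\dim Y'=\dim Y+k$ and there is $\epsilon>0$ such that
\[\int_{Y'}\pi^*\omega\cdot f[\E']=\epsilon\int_Y\omega\cdot(D^*f)[\E]\]
for all $f$ and all polynomials $\omega$ in Chern classes of bundles on $Y$.
\end{blank}

\begin{lem}\label{single}
If $r_c\le\gamma+1$, then $H^c_\gamma$ can be realized, with new ranks $r'_c=\gamma$ and $r'_{\bar c}=r_{\bar c}+1$.
\end{lem}
\begin{proof}
Arrange that $r_c=\gamma+1$. Let $Y'=\PP(\V_c)$ be the bundle of line quotients, and let $L'$ be the kernel of $L\to\V_c\to\OO(1)$. It contains $\tau L$, so it is $\tau$-stable. The new quotient $\E'$ is an extension of $\E$ by $\OO(1)$ in color $c$.

With $\xi=c_1(\OO(1))$, we have $\pi_*\xi^{\gamma+j}=h_j[\V_c]$. By \eqref{V}, the class $\pi_*f[\E']$ is therefore obtained by evaluating on $\E$ the coefficient of $z^\gamma$ in
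\[\Omega[(tX_{\bar c}-X_c)/z]\ f|_{X_c\mapsto X_c+z}.\]
This coefficient is $(H^c_\gamma)^*f$. The new ranks follow from \eqref{V}.
\end{proof}

The same formula shows that $((H^c_{-1})^*f)[\E]=0$ if $r_c=0$. This corresponds to the empty projective bundle.

\begin{lem}\label{tie}
If $r_+\le a$ and $r_-\le b$, then $T_{a,b}$ can be realized, with new ranks $(a,b)$.
\end{lem}
\begin{proof}
Arrange that $(r_+,r_-)=(a,b)$. Then $P$ has $a+b$ free generators.

If $q=1$, then $T_{a,b}$ is multiplication by $h_{a+b}[X_++X_-]$. It is realized by $Y\times\PP^{a+b}$ with the quotient $\E\oplus(C\otimes\OO(1))$ of $P\oplus C^{a+b+1}$. From now on let $q>1$.

\emph{The variety.} The homomorphisms $g:P\to C$ which vanish on the copies of $C$ in $P$ form an affine space $\mathbb A^{a+b}$. For $y\in Y$ and such a $g$, consider the quotient
\[P\oplus C\to\E_y\oplus C,\qquad(p,x)\mapsto(\bar p,\ g(p)+x).\]
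This defines a map $Y\times\mathbb A^{a+b}\to Y\times\Quot(P\oplus C)$.

Two homomorphisms giving the same quotient differ by a homomorphism $\E_y\to C$. The matrix $h$ of such a homomorphism satisfies an equation $h=Jh^{(q)}A$ with fixed matrices $J,A$. This equation is \'etale in $h$, so it has finitely many solutions. Hence the closure $Z$ of the image is irreducible of dimension $\dim Y+a+b$. We show that $Z$ is projective and realizes $T_{a,b}$.

\emph{A degeneration.} Let $e$ be a new free generator of color $-$. For $s\in\mathbf k^\times$, the surjection $Re\to C$ given by $e\mapsto se_-$ embeds $Z$ as a subvariety $Z_s$ of $Y\times\Quot(P\oplus Re)$. The $Z_s$ are translates of one another under scaling of $e$. Let $\mathcal Z$ be the closure of $\bigcup_s Z_s\times\{s\}$ over $\PP^1\setminus\{0\}$. On $\mathcal Z$ the tautological quotient $\E'$ surjects onto $\E$, and the kernel is a pair of line bundles $M=M_+\oplus M_-$.

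We claim that $\mathcal Z$ is proper over $\PP^1\setminus\{0\}$, and that $\tau^2M=0$ on the fiber over $\infty$. Take a valuation ring $O$ in a perfect field $E$, and an $E$-point $(y,g,s)$ with $|s|\ge1$. The point $y$ extends over $O$.

The image of $(P\oplus Re)\otimes O$ in $\E_E\oplus C_E$ is an extension of $\E_O$ by the $O[\tau]$-module $M_O\subset C_E$ generated by $se_-$ and $g(L_O)$. Since $\E_O$ is free of finite rank, $L_O$ is finitely generated over $O[\tau]$. Thus $M_O$ has finitely many generators of the form $xe_c$, and $\tau^j(xe_c)=x^{t^j}e_\pm$.

If $|x|\le1$, all these elements lie in $Ose_-+Os^te_+$. If $|x|>1$, then $\tau^{j+2}(xe_c)\in O\,\tau^j(xe_c)$, because $t<1$. Hence $M_O=Ox_+e_+\oplus Ox_-e_-$ for some $x_\pm$, and the point extends over $O$. This proves properness.

If $|s|>1$, then $|x_\pm|>1$, and $\tau^2$ multiplies the basis vector $x_ce_c$ by $x_c^{t^2-1}$. This lies in the maximal ideal, which proves the second claim.

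\emph{The limit.} Since $M_\pm$ have rank one, $\tau^2M=0$ forces $\tau M_+=0$ or $\tau M_-=0$. Let $D_1$ and $D_2$ be the corresponding loci of quotients of $P\oplus Re$ lying over $\E$.

After adding $e$, the ranks \eqref{V} are $(a,b+1)$. So $D_1$ is obtained by the construction of Lemma \ref{single} in color $-$ and then in color $+$, and it realizes $H^+_aH^-_b$. Similarly $D_2$ is obtained in the opposite order and realizes $H^-_{b+1}H^+_{a-1}$; it is empty if $a=0$. When nonempty, both are irreducible of dimension $\dim Z$.

Specialization to $s=\infty$ now gives
\[\int_Z=m_1\int_{D_1}+\,m_2\int_{D_2},\qquad m_1,m_2\ge0,\]
with a nonzero right side. Here the integrals on $D_1,D_2$ are normalized by iterated push-forward to $Y$. If $a=0$ we are done.

\emph{The multiplicities.} Let $a\ge1$, put $\xi_c=c_1(M_c)$, and restrict to the fibers over a general point $y\in Y$. Choose $n_1,\dots,n_b\in L_y$ spanning $(L_y/\tau L_y)_-$.

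On $Z$, the module $M$ is a quotient of $L\oplus C$, and $C=\tau C$. So on $Z_y$ the sections $n_1,\dots,n_b$ of $M_-$ and the map $\tau:M_+^{(t)}\to M_-$ have no common zero. Therefore the class
\[\xi_+^{a-1}\xi_-^b(\xi_--t\xi_+)\]
vanishes on $Z_y$.

On the fiber of $D_1$ we have $\xi_-^{b+1}=0$ and $\xi_+^a\xi_-^b=1$, so the class has degree $-t$. On the fiber of $D_2$ we have $\xi_+^a=0$ and $\xi_+^{a-1}\xi_-^{b+1}=1$, so it has degree $1$. Thus $m_2=tm_1>0$, and $Z$ realizes $T_{a,b}$.

Finally, regard $Z$ as a family of quotients of $P\oplus C$. Its ranks are $(a,b)$ by \eqref{V}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Start with a point and $P=0$, and realize the steps of $\Lambda$ from the smallest entry upward. We must check the rank hypotheses of Lemmas \ref{single} and \ref{tie}.

Let $u$ have color $c$. Let $u_0$ be the position of the next smaller entry of that color, and let $j$ be the number of entries strictly between them. Just before the step containing $u$, we have
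\[r_c=\gamma_{u_0}+j,\qquad\gamma_u=\gamma_{u_0}+\Lambda_u-\Lambda_{u_0}-2.\]
The $j$ intermediate entries are distinct. Hence
\begin{equation}\label{ranks}
r_c\le\gamma_u+1,\qquad\text{and}\qquad r_c\le\gamma_u\ \text{ if }\Lambda_u-1\text{ is not an entry}.
\end{equation}
If there is no $u_0$, then $r_c$ is the number of entries below $\Lambda_u$, and $\gamma_u\ge\max(\Lambda_u-1,0)$, so \eqref{ranks} holds again. The second bound applies to both members of a tie.

All the steps can therefore be realized. The final variety has dimension $\sum_u\gamma_u=n$, and its integrals are proportional to $\br{F_\Lambda,f}$. Part (a) follows from Proposition \ref{formula}.

For (b), we modify the steps $u$ and $v$. Consider one of them, with color $c$ and part $\gamma$, and suppose that $r_c\le\gamma-1$. Arrange equality, and add three free generators of color $c$. Over $Y\times\PP^2$, use the line quotients of $\V_c\oplus\OO_{\PP^2}(1)$, where the three generators map onto $\OO_{\PP^2}(1)$.

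Let $\eta$ be the hyperplane class of $\PP^2$. The Segre series in Lemma \ref{single} acquires the factor $(1-\eta/z)^{-1}$. Hence integration against $\eta^j$ gives $(H^c_{\gamma+1-j})^*$ for $j=0,1,2$. Afterwards the ranks are those which follow an ordinary step with part $\gamma+1$.

The rank hypotheses still hold. At a modified step, the requirement $r_c\le\gamma-1$ is the second bound of \eqref{ranks} for whichever of $\Lambda^\pm$ lowers that entry. That symbol raises the other modified entry, so it accounts for the ranks after an earlier modified step. At any other step, use \eqref{ranks} for the symbol which raises the next smaller entry of the same color if that entry is modified, and for $\Lambda$ otherwise.

Taking for $\eta_1,\eta_2$ the hyperplane classes attached to $u,v$ proves (b).
\end{proof}

\section{Proof of the inequalities}
We use the Khovanskii--Teissier inequality for nef classes on an integral projective variety, which holds over any field \cite{Cu}. It is combined with Kleiman's method of general translates \cite{Kl}.

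\begin{lem}\label{hodge}
Let $\mathcal G$ be a product of two Grassmannians. Let $Y,S$ be irreducible projective varieties mapping to $\mathcal G$, with $\dim Y+\dim S=\dim\mathcal G+2$. Let $\delta$ be the pull-back to $Y\times S$ of the class of the diagonal, and let $\eta_1,\eta_2$ be nef classes on $Y\times S$. Then
\[\Big(\int\delta\,\eta_1\eta_2\Big)^2\ge\int\delta\,\eta_1^2\int\delta\,\eta_2^2.\]
\end{lem}
\begin{proof}
Let $\Gamma$ be the product of general linear groups acting on $\mathcal G$. The action map $\Gamma\times Y\to\mathcal G$ is flat, so $I=(\Gamma\times Y)\times_{\mathcal G}S$ represents $\delta$ on $\Gamma\times Y\times S$.

The scheme $I$ is a locally trivial bundle over $Y\times S$ whose fiber is a parabolic subgroup. So it is integral of dimension $\dim\Gamma+2$. Its fiber over the generic point of $\Gamma$ is either empty or an integral projective surface, and this fiber computes the three numbers.
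\end{proof}

\begin{proof}[Proof of Theorem \ref{weak}]
We may replace $Q$ by $K$ throughout, since $d(\Lambda^+)+d(\Lambda^-)=2d(\Lambda)$.

Map $Y$ to $\mathcal G$ using $\E_\pm$. By adding trivial summands and zero sections, we may assume that the ranks and coranks are large. In each factor, view $U=\E_c^*$ as an $r$-dimensional subspace of an $M$-dimensional space with a complete flag $F_\bullet$. Then $s_\alpha[\E_c]$ is the class of the Schubert variety
\[\dim(U\cap F_{M-r+h-\alpha_h})\ge h\qquad\text{for all }h.\]

(i) Take $Y$ from Theorem \ref{main}(a), and start from the Schubert variety of $\nu+e_i+e_j$. If row $i$ uses the subspace $F_a$, replace it by a variable $a$-dimensional subspace $F'$ with $F_{a-1}\subset F'\subset F_{a+2}$. Do the same for row $j$.

Because $\nu\pm(e_i-e_j)$ are bipartitions, the subspaces used in each factor remain nested. We obtain a bundle of Schubert varieties $S\to\PP^2\times\PP^2$. Let $\eta_1,\eta_2$ be the two hyperplane classes.

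Cutting by $\eta_1^h$ imposes $F'\subset F_{a+2-h}$. For a general point, $F'$ is recovered as $F_{a-1}+(U\cap F_{a+2-h})$. So cutting by $\eta_1^h\eta_2^{2-h}$ gives a variety which maps birationally onto the Schubert variety of $\nu+(h-1)(e_i-e_j)$. Now apply Lemma \ref{hodge}.

(ii) Take $Y$ from Theorem \ref{main}(b). If $f=s_\nu$, apply Lemma \ref{hodge} with $S$ the Schubert variety of $\nu$. If $f$ is the regular character, then $f[\E]=c_1(\E_+\oplus\E_-)^n$ is a power of a nef class, and the Khovanskii--Teissier inequality applies directly.

(iii) Over $Y$ from Theorem \ref{main}(a), form the fiber product of $\PP(\E_+)$ and $r$ copies of $\PP(\E_+\oplus\E_-)$. It is irreducible, and its hyperplane classes $\xi_0,\dots,\xi_r$ are nef. So $\int(\sum_iw_i\xi_i)^{\mathrm{top}}$ is Lorentzian by \cite[Theorem 4.6]{BH}.

Differentiate in each $w_i$ as many times as the relative dimension of the corresponding projective bundle. The result is again Lorentzian, and it is a positive multiple of $\sum_\kappa c_\kappa w^\kappa/\kappa!$.
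\end{proof}

\begin{example}
Let $G=Sp_6$ and $\lambda=(3,3)$. Then $K_\Lambda=T_{1,2}\cdot1$. The multiplicities in $Q_\Lambda(q)$ of $(\emptyset,(3))$, $((1),(2))$, $((2),(1))$, $((3),\emptyset)$ are $q,q^2,q,1$. Thus (i) fails for $0<q<1$, and it does not hold coefficientwise.
\end{example}

\section{Betti numbers in some special cases}\label{betti}
Sometimes the cohomological degree can be read off from the character of $\tW$. Our theorem then gives information on Betti numbers. Recall the head of a symbol from the proof of Proposition \ref{formula}.

\begin{cor}
Suppose that the head of $\Lambda$ has no ties, and that all its positions of one color precede all those of the other. Then the multiplicities of $\phi$ in the spaces $H^{2i}(\B_N)$ form a log-concave sequence.
\end{cor}
\begin{proof}
Let $c$ be the color which comes first. In the expansion of $F_\Lambda$, each factor $t$ moves one box from color $\bar c$ to color $c$. So the coefficient of $t^k$ is the part of degree $j=|\mu^c|+k$ in $X_c$.

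By Theorem \ref{main}(a) with $q=1$, its dimension is a fixed positive multiple of
\[\binom nj\int_Yc_1(\E_c)^j\,c_1(\E_{\bar c})^{n-j}.\]
Both factors are log-concave in $j$.
\end{proof}

\appendix
\section{A bound in all types}\label{alltypes}
Here $G$ is any connected complex reductive group, possibly of exceptional type. Let $(N,\phi)$ occur in the Springer correspondence, let $d=\dim\B_N$, and let $b_i$ be the multiplicity of $\phi$ in $H^{2i}(\B_N)$.

\begin{prop}
We have $b_{i-1}b_d\le b_ib_{d-1}$ for $1\le i\le d$. In particular, $b_0,\dots,b_d$ is weakly increasing if and only if $b_{d-1}\le b_d$.
\end{prop}
\begin{proof}
Let $M_k$ be the dual of $\mathrm{Hom}_{A_N}(\phi,H^{2(d-k)}(\B_N))$, and let $V=H^2(\B)$, where $\B$ is the flag variety. Then $\bigoplus_kM_k$ is a graded module over $\mathrm{Sym}(V)\rtimes W$. By \cite[\S3]{Ka}, it is generated by the irreducible $W$-module $M_0$.

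Regard $\mathcal K_k=(V\otimes M_k\to M_{k+1})$ as a representation of a Kronecker quiver. Put $\rho=b_{d-1}/b_d$, and define the additive function
\[\vartheta(U,U')=\rho\dim U-\dim U'.\]

The subrepresentations of $\mathcal K_0$ which maximize $\vartheta$ are closed under sums, so the largest one is $W$-stable. Its first term is $0$ or $M_0$, and in the latter case it is all of $\mathcal K_0$. Hence $\vartheta\le0$ on every subrepresentation of $\mathcal K_0$, and therefore on every subrepresentation of a direct sum of copies of $\mathcal K_0$.

Since $\vartheta(\mathcal K_0)=0$, it follows that $\vartheta\ge0$ on every quotient of such a sum. Multiplication makes $\mathcal K_k$ a quotient of $\mathrm{Sym}^k(V)\otimes\mathcal K_0$. Thus $\dim M_{k+1}\le\rho\dim M_k$.
\end{proof}

\end{document}
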